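\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lca}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Triple products of first eigenfunctions and compact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known in general whether a compact rank one symmetric space is determined by its Laplace spectrum. We show that it is determined, among all closed Riemannian manifolds of its dimension, by its first two distinct positive eigenvalues, the multiplicity of the first, and one more number: the norm of the cubic form $\varphi\mapsto\int\varphi^3$ on the first eigenspace. This follows from a sharp lower bound for that norm, valid on every closed manifold. Equality holds only for certain Riemannian submersions with minimal fibres over rank one symmetric spaces. We also prove a stability result which needs no bound on curvature or dimension.
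\end{abstract}

\section{Introduction}

Two closed Riemannian manifolds are called \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities. A classical problem asks whether a manifold isospectral to a round sphere, or more generally to a compact rank one symmetric space (a \emph{CROSS}), must be isometric to it (see \cite{BGM,Zel}). For spheres, Tanno proved this up to dimension $6$ in \cite{T1}, and in every dimension for metrics close to the round one in \cite{T2}. Bettiol, Lauret and Piccione \cite{BLP} showed that the spectrum distinguishes the homogeneous metrics on CROSSes from one another. No finite part of the spectrum can suffice in dimension at least $3$, by a theorem of Colin de Verdi\`ere \cite{CdV}.

On the other hand, every closed manifold is determined by all its eigenvalues together with all the \emph{triple products} $\int\varphi_a\varphi_b\varphi_c$ of its eigenfunctions (see \cite{GS} and the references therein). Greilhuber and Speciel \cite{GS} recently characterized real analytic metrics and flat metrics in terms of these data. They also found metrics on $S^7$ which are not locally homogeneous and have the same triple products as the round one. In this paper we characterize the CROSSes, using only four numbers.

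More precisely, let $M$ be a closed connected Riemannian manifold, with its volume measure normalized to have total mass one. Let $\lambda<\mu$ be the two smallest \emph{distinct} positive eigenvalues of $M$. Let $m$ be the multiplicity of $\lambda$ and let $\varphi_1,\dots,\varphi_m$ be a real orthonormal basis of the corresponding eigenspace $E$. The number
$$
\tau=\sum_{a,b,c=1}^m\Big(\int_M\varphi_a\varphi_b\varphi_c\Big)^2
$$
depends neither on the basis nor on the scale of the metric. We write $\lambda(M)$, $\mu(M)$, $m(M)$, $\tau(M)$ when the manifold has to be specified, and we count the circle as a CROSS. Our main result is the following

\begin{theorem}\label{th1}
Every closed connected Riemannian manifold $M$ satisfies
\begin{equation}\label{main}
\tau\ \geq\ m\Big(m-1-\frac{(m+1)\lambda}{\mu-\lambda}\Big).
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
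\item[1.] equality holds in \eqref{main};
\item[2.] there is a Riemannian submersion with minimal fibres from $M$ onto a CROSS having the same $\lambda$, $\mu$ and $m$ as $M$.
\end{enumerate}
\end{theorem}

No assumption is made on the curvature, the topology or the symmetries of $M$. Theorem \ref{th1} gives the following rigidity statement.

\begin{theorem}\label{th2}
Let $S$ be a CROSS and let $M$ be a closed connected Riemannian manifold such that $\dim M\leq\dim S$ and
$$
\lambda(M)=\lambda(S),\qquad \mu(M)\geq\mu(S),\qquad m(M)\geq m(S),\qquad \tau(M)\leq\tau(S).
$$
Then $M$ is isometric to $S$. In particular, $S$ is the unique minimizer of $\tau$ among the closed manifolds isospectral to it.
\end{theorem}

For spheres we have $\tau=0$. Hence an $n$-manifold with $\lambda=n$, $m\geq n+1$ and $\mu\geq 2(n+1)$ is the unit sphere as soon as some isometry acts on $E$ as $-{\rm Id}$ (see Corollary \ref{sphere}). This may be compared with Obata's theorem \cite{Ob}. There the eigenvalue $\lambda=n$ is combined with a lower bound on the Ricci curvature, while here it is combined with a spectral gap and a parity condition.

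These results suggest some questions:
\begin{itemize}
\item[(Q1)] Are the assumptions on $\tau$ and on the dimension needed in Theorem \ref{th2}?
\item[(Q2)] What can be said if equality almost holds in \eqref{main}?
\item[(Q3)] Does the whole spectrum of a CROSS determine $\tau$?
\end{itemize}
We deal with the first two in Section \ref{almost}. Both assumptions in (Q1) are needed. Concerning (Q2), if $m$ and $\mu/\lambda$ are bounded, then the joint distribution of the first eigenfunctions is close to the one they have on a CROSS (see Theorem \ref{stab}).

We do not answer (Q3). By Theorem \ref{th2} it is equivalent to the classical problem, which is therefore not settled here. What we prove is that the problem is equivalent to the single inequality $\tau(M)\leq\tau(S)$.

The proof of \eqref{main} consists in computing the energy of the products $\varphi_a\varphi_b$ in two ways. Sum rules of this kind are the basis of the bootstrap bounds for Einstein and hyperbolic manifolds in \cite{BH,KMP}, and quadratic expressions in eigenfunctions were used by Ros \cite{Ros} to estimate eigenvalues of minimal submanifolds. In the equality case the Laplacian descends to a polynomial diffusion operator, of the type studied in \cite{BOZ}. We show that the geodesics of its state space are Euclidean circles. Submanifolds with this property were classified by Little \cite{Lit} and Sakamoto \cite{Sak}, but we only need the reflection in the normal space, as in Ferus \cite{Fer}.

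\section{Preliminaries}\label{pre}

All manifolds are closed, connected and of positive dimension. Integrals and $L^2$-norms refer to the normalized volume, and $\Delta=-\operatorname{div}\operatorname{grad}$.

\subsection{The first eigenmap}
We consider
$$
\Phi=(\varphi_1,\dots,\varphi_m):M\longrightarrow\RR^m,\qquad N=|\Phi|^2,\qquad \Gamma=d\Phi\,(d\Phi)^*,
$$
so that $\Gamma_{ab}=\la\nabla\varphi_a,\nabla\varphi_b\ra$ and $\int N=m$. The formula
$$
\la e_a\circ e_b,e_c\ra=\int_M\varphi_a\varphi_b\varphi_c
$$
defines a commutative product on $\RR^m$ for which $\la x\circ y,z\ra$ is totally symmetric. It is the analogue of the Norton algebra of an association scheme (see \cite{CGS}). We denote by $L_x$ the symmetric operator $y\mapsto x\circ y$.

Given such a product and two numbers $\lambda<\mu$, we set
\begin{equation}\label{defG}
\kappa=m-1-\frac{(m+1)\lambda}{\mu-\lambda},\qquad
G(x)=\tfrac12\big(\mu I+(\mu-\lambda)L_x-(\mu-2\lambda)\,xx^t\big).
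\end{equation}
Thus \eqref{main} reads $\tau\geq m\kappa$. Note that
\begin{equation}\label{kappa}
(\mu-\lambda)\kappa=m(\mu-2\lambda)-\mu .
\end{equation}
In particular, $\kappa\geq0$ implies $\mu>2\lambda$.

The functions
$$
\psi_{ab}=\varphi_a\varphi_b-\delta_{ab}-\la e_a\circ e_b,\Phi\ra
$$
are orthogonal to the constants and to $E$. Hence
$$
D:=\sum_{a,b}\big(\|\nabla\psi_{ab}\|^2-\mu\|\psi_{ab}\|^2\big)\geq0,
$$
and $D=0$ if and only if $\Delta\psi_{ab}=\mu\psi_{ab}$ for all $a,b$. From $\Delta(\varphi_a\varphi_b)=2\lambda\varphi_a\varphi_b-2\Gamma_{ab}$ we get
\begin{equation}\label{Gamma}
\Gamma_{ab}=G_{ab}(\Phi)-\tfrac12(\Delta-\mu)\psi_{ab}.
\end{equation}

\subsection{Rank one symmetric spaces}\label{cross}
We recall some standard facts (see \cite{Bes,Hel}). A compact symmetric space all of whose geodesics are closed has rank one, since a flat torus of dimension at least two contains non-closed geodesics. A CROSS of dimension $k$ is either a sphere, in which case we put $d=k$, or a projective space over a division algebra of real dimension $d\in\{1,2,4,8\}$. After rescaling, its distinct eigenvalues are $l\big(l-1+\frac{k+d}{2}\big)$, $l\geq0$, and
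$$
\lambda=\frac{k+d}{2},\qquad \mu=k+d+2,\qquad m=\frac{k(k+d+2)}{2d}.
$$
The ratio $\mu/\lambda$ determines $k+d$, and then $m$ determines $k/d$. So a CROSS is determined up to isometry by $(\lambda,\mu,m)$.

Each eigenspace $E_l$ is irreducible under the group generated by the geodesic symmetries. Its reproducing kernel $K_l$ is a polynomial of degree $l$ in $K_1$, namely a Jacobi polynomial. Therefore $K_1^2$ is a linear combination of $K_0,K_1,K_2$ in which $K_2$ does occur. The image of the integral operator with kernel
$$
K_1(p,q)^2=\sum_{a,b}(\varphi_a\varphi_b)(p)\,(\varphi_a\varphi_b)(q)
$$
is the span of the products $\varphi_a\varphi_b$. We conclude that on a CROSS
\begin{equation}\label{products}
E_2\subset\operatorname{span}\{\varphi_a\varphi_b\}\subset E_0\oplus E_1\oplus E_2 .
\end{equation}

Finally, a Riemannian submersion has minimal fibres if and only if the pull-back of functions commutes with the Laplacians (see \cite{Wat}). In that case the push-forward of the normalized volume annihilates the image of $\Delta$, and so it is the normalized volume of the base.

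\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{proofs}

We begin with an exact formula for the defect in \eqref{main}.

\begin{proposition}\label{identity}
On every closed Riemannian manifold,
\begin{equation}\label{defect}
(\mu-\lambda)(\tau-m\kappa)=(\mu-2\lambda)\|N-m\|^2+\tfrac12\|\nabla N\|^2+D .
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_a\varphi_a\nabla\varphi_a=\frac12\nabla N$ and $\tr\Gamma=\lambda N-\frac12\Delta N$. Hence
$$
\sum_{a,b}\|\nabla(\varphi_a\varphi_b)\|^2=2\int N\tr\Gamma+\tfrac12\|\nabla N\|^2=2\lambda\|N\|^2-\tfrac12\|\nabla N\|^2 .
$$
On the other hand, the orthogonal decomposition $\varphi_a\varphi_b=\delta_{ab}+\la e_a\circ e_b,\Phi\ra+\psi_{ab}$ gives
$$
\|N\|^2=\sum_{a,b}\|\varphi_a\varphi_b\|^2=m+\tau+\sum_{a,b}\|\psi_{ab}\|^2
$$
and
$$
\sum_{a,b}\|\nabla(\varphi_a\varphi_b)\|^2=\lambda\tau+\mu\big(\|N\|^2-m-\tau\big)+D .
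$$
Comparing the two expressions for the energy we obtain
$$
(\mu-\lambda)\tau=(\mu-2\lambda)\|N\|^2-\mu m+\tfrac12\|\nabla N\|^2+D .
$$
It remains to use $\|N\|^2=m^2+\|N-m\|^2$ and \eqref{kappa}.
\end{proof}

On a CROSS, $N$ is constant by homogeneity and $D=0$ by \eqref{products}. So equality holds in \eqref{main}, and explicitly
$$
\tau=m\kappa=\frac{k(k-d)(k+d+2)^2}{d^2(k+d+4)} .
$$

\subsection{Recognizing a rank one symmetric space}
We state the next result for measures, since it will also be applied to limits in Section \ref{almost}.

\begin{proposition}\label{key}
Let $0<2\lambda<\mu$, let $\circ$ be a product on $\RR^m$ such that $\la x\circ y,z\ra$ is totally symmetric, and define $\kappa$ and $G$ by \eqref{defG}. Let $\nu$ be a probability measure supported in the sphere $|x|^2=m$ such that, for all $f\in C^\infty(\RR^m)$,
\begin{align}
\lambda\int f\,x\,d\nu&=\int G\,\nabla f\,d\nu,\label{A}\\
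\lambda\Var_\nu(f)&\leq\int\la G\,\nabla f,\nabla f\ra\,d\nu.\label{B}
\end{align}
Put $S=\supp\nu$ and $\gamma=\frac14\big(\mu+m(\mu-2\lambda)\big)>0$. Then:
\begin{itemize}
\item[(i)] $S$ is a closed connected submanifold of $\RR^m$, and $G(x)=\gamma P(x)$ for $x\in S$, where $P(x)$ is the orthogonal projection onto $T_xS$.
\item[(ii)] With the metric $\gamma^{-1}\la\cdot,\cdot\ra$, $S$ is a CROSS with $\lambda(S)=\lambda$, $\mu(S)=\mu$ and $m(S)=m$. The measure $\nu$ is its normalized volume, and the coordinate functions form an orthonormal basis of its first eigenspace.
\item[(iii)] The operator $\lca F=\lambda\la x,\nabla F\ra-\tr(G\Hess F)$ satisfies $(\lca F)|_S=\Delta_S(F|_S)$ for all $F\in C^\infty(\RR^m)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: $G$ is a multiple of a projection.}
The compact set $S$ is connected. Otherwise there would be a smooth $f$ which is locally constant near $S$ but not constant on $S$, contradicting \eqref{B}.

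Let $F$ be a smooth function vanishing on $S$. Applying \eqref{A} to $f=hF$ we get $\int h\,G\nabla F\,d\nu=0$ for all smooth $h$, that is,
\begin{equation}\label{tangent}
G\,\nabla F=0\quad\mbox{on }S .
\end{equation}
For $F=|x|^2-m$ this gives $G(x)x=0$. By \eqref{kappa} we have $G(x)x=\frac12(\mu-\lambda)(x\circ x-\kappa x)$ on the sphere, so
$$
x\circ x=\kappa x,\qquad\forall x\in S .
$$
We may therefore take $F=\la x\circ x-\kappa x,e\ra$ in \eqref{tangent}, for any $e\in\RR^m$. Its gradient is $(2L_x-\kappa)e$. Thus $G(x)(2L_x-\kappa)=0$ and, by transposing, $(2L_x-\kappa)G(x)=0$. So for $x\in S$ the image of $G(x)$ is contained in
$$
T_x:=\{v\in\RR^m:\la x,v\ra=0,\ 2\,x\circ v=\kappa v\}.
$$
For $v\in T_x$ we have $G(x)v=\big(\frac{\mu}{2}+\frac{(\mu-\lambda)\kappa}{4}\big)v=\gamma v$. Since $G(x)$ is symmetric, it follows that $G(x)=\gamma P(x)$, where $P(x)$ is the orthogonal projection onto $T_x$.

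The dimension $k=\gamma^{-1}\tr G(x)$ of $T_x$ is continuous in $x$, hence constant on $S$. Moreover $k\geq1$, since $G=0$ on $S$ would contradict \eqref{A}.

\smallskip
\emph{Step 2: $S$ is a submanifold.}
Fix $e\in\RR^m$. Let $X$ be a compactly supported vector field which equals $G(x)e$ near the sphere, let $\Psi_t$ be its flow, and put $h(x)=\lambda\la x,e\ra$. By \eqref{A}, $\int(Xf-hf)\,d\nu=0$ for all smooth $f$. The functions
$$
f_t=w_t\cdot(f\circ\Psi_t),\qquad w_t(x)=\exp\Big(-\int_0^th(\Psi_s(x))\,ds\Big),
$$
satisfy $\partial_tf_t=Xf_t-hf_t$. Hence $\int f_t\,d\nu$ does not depend on $t$, which means that $(\Psi_t)_*(w_t\nu)=\nu$. As $w_t>0$, we get $\Psi_t(S)=S$.

Now fix $x\in S$, and let $\Psi^a_t$ be the flow obtained for $e=e_a$. The smooth map
$$
\sigma(t_1,\dots,t_m)=\Psi^1_{t_1}\cdots\Psi^m_{t_m}(x)
$$
takes values in $S$, and its differential at $0$ has image $T_x$. On the other hand, $S$ is contained in the zero set of the map
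$$
y\longmapsto(y\circ y-\kappa y,\ |y|^2-m),
$$
whose differential at $x$ has kernel $T_x$. By choosing $m-k$ components of this map with independent differentials at $x$, we see that near $x$ the set $S$ lies in a $k$-dimensional submanifold $S'$ with tangent space $T_x$. As a map into $S'$, $\sigma$ is a submersion at $0$. Hence $S=S'$ near $x$, and (i) follows.

\smallskip
\emph{Step 3: the geodesics of $S$ are circles.}
Let $x(s)$ be a geodesic of $S$ with Euclidean speed one. Write $v=x'$ and $P=P(x(s))$. By \eqref{defG},
$$
P'=\alpha L_v-\beta\,(vx^t+xv^t),\qquad \alpha=\frac{\mu-\lambda}{2\gamma},\quad \beta=\frac{\mu-2\lambda}{2\gamma}>0 .
$$
We have $Pv=v$ and $Px''=0$, and also $\la x,v\ra=\la v,x''\ra=0$ and $\la x,x''\ra=-1$. Differentiating $Pv=v$ gives
$$
x''=P'v=\alpha\,v\circ v-\beta x,
$$
and therefore
$$
x'''=2\alpha\,v\circ x''-\beta v .
$$
Differentiating $Px''=0$ gives
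$$
-Px'''=P'x''=\alpha\,v\circ x''+\beta v .
$$
Eliminating $v\circ x''$ we find $(I+2P)x'''=-3\beta v$. Since $I+2P$ is invertible and $(I+2P)v=3v$, we conclude that $x'''=-\beta x'$. Thus, with $\omega=\sqrt\beta$,
$$
x(s)=x(0)+\frac{\sin\omega s}{\omega}\,x'(0)+\frac{1-\cos\omega s}{\omega^2}\,x''(0).
$$

The vectors $x(0)$ and $x''(0)$ are normal to $S$ at $x(0)$, while $x'(0)$ is tangent. So the orthogonal map $I-2P(x(0))$ sends $x(s)$ to $x(-s)$. Every point of $S$ lies on a geodesic through $x(0)$. Hence this map preserves $S$ and restricts to the geodesic symmetry at $x(0)$. Therefore $S$ is a compact symmetric space all of whose geodesics are closed, that is, a CROSS.

\smallskip
\emph{Step 4: the Laplacian and the spectrum of $S$.}
Let $H$ be the trace of the Euclidean second fundamental form of $S$. For the metric $\gamma^{-1}\la\cdot,\cdot\ra$ we have $\Delta_SF=-\gamma\tr(P\Hess F)-\gamma\la H,\nabla F\ra$. So, along $S$,
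$$
\lca F=\Delta_SF+\la\xi,\nabla F\ra,\qquad \xi:=\lambda x+\gamma H,
$$
and the field $\xi$ is normal to $S$. By applying the $a$-th component of \eqref{A} to $f=\partial_aF$ and summing over $a$, we get $\int\lca F\,d\nu=0$ for all $F$. For $F=hF_0$ with $F_0|_S=0$, this reads $\int h\la\xi,\nabla F_0\ra\,d\nu=0$. Since $h$ is arbitrary and the gradients $\nabla F_0$ span the normal spaces, $\xi=0$. This proves (iii). It also shows that $\nu$ annihilates the image of $\Delta_S$, so $\nu$ is the normalized volume.

By (iii), $\Delta_Sx_a=\lambda x_a$, and by \eqref{B} there is no smaller positive eigenvalue. Thus $\lambda(S)=\lambda$. Taking $f=1$ and $f=x_b$ in \eqref{A} we obtain $\int x\,d\nu=0$ and
$$
\lambda\int xx^t\,d\nu=\int G\,d\nu=\frac\mu2\,I-\frac{\mu-2\lambda}{2}\int xx^t\,d\nu .
$$
Hence the coordinate functions are orthonormal. Their span is invariant under the geodesic symmetries, which are linear by Step 3. By irreducibility it is the whole first eigenspace, and $m(S)=m$.

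Finally, $\lca(x_ax_b)=2\lambda x_ax_b-2G_{ab}$ shows that the function $x_ax_b-\delta_{ab}-\la e_a\circ e_b,x\ra$ lies in the kernel of $\Delta_S-\mu$. By \eqref{products}, at least one of these functions has a non-zero component in $E_2$. Therefore $\mu(S)=\mu$, and (ii) is proved.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
If $\kappa<0$, then \eqref{main} holds strictly because $\tau\geq0$. If $\kappa\geq0$, then $\mu>2\lambda$, and \eqref{main} follows from \eqref{defect}.

Let us prove $1\Longrightarrow2$. Equality forces $\kappa\geq0$, so $\mu>2\lambda$ and the three terms on the right-hand side of \eqref{defect} vanish. Thus $N=m$ and, by \eqref{Gamma}, $\Gamma=G(\Phi)$.

Let $\nu$ be the push-forward of the normalized volume by $\Phi$. Its support is $S=\Phi(M)$, which lies in the sphere $|x|^2=m$. Condition \eqref{A} is the identity
$$
\lambda\int\varphi_a\,f(\Phi)=\int\la\nabla\varphi_a,\nabla(f(\Phi))\ra=\sum_b\int\Gamma_{ab}\,(\partial_bf)(\Phi),
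$$
and \eqref{B} is the Poincar\'e inequality for $f(\Phi)$. By Proposition \ref{key}, $S$ is a CROSS with the same $\lambda,\mu,m$ as $M$, and $d\Phi\,(d\Phi)^*=\gamma P(\Phi)$. The latter says that $\Phi:M\to(S,\gamma^{-1}\la\cdot,\cdot\ra)$ is a Riemannian submersion. By the chain rule and part (iii) of the proposition,
$$
\Delta(F(\Phi))=(\lca F)(\Phi)=(\Delta_SF)(\Phi),
$$
so the fibres are minimal.

Now we prove $2\Longrightarrow1$. The pull-back by the submersion $M\to S$ preserves integrals and products, and it commutes with the Laplacians. Since $\lambda$ and $m$ are the same for both manifolds, it maps the first eigenspace of $S$ isometrically onto $E$. Hence $\tau(M)=\tau(S)=m\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We regard $\kappa=\kappa(\lambda,\mu,m)$ as a function of three variables. It is strictly increasing in $\mu$, and by \eqref{kappa} it is strictly increasing in $m$ when $\mu>2\lambda$. For $S$ we have $\mu(S)>2\lambda(S)$ and $\kappa(S)\geq0$. Hence Theorem \ref{th1} gives
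$$
\tau(S)\geq\tau(M)\geq m(M)\,\kappa(M)\geq m(S)\,\kappa(S)=\tau(S).
$$
So equality holds throughout. It follows that $\mu(M)=\mu(S)$, $m(M)=m(S)$, and that $M$ admits a Riemannian submersion onto a CROSS with these data. By Section \ref{cross}, that CROSS is isometric to $S$. As $\dim M\leq\dim S$, the submersion is a Riemannian covering $M\to S$.

If $S$ is simply connected, we are done. Otherwise $S$ is a circle or a real projective space. In both cases a non-trivial closed connected covering has a strictly smaller first eigenvalue, which is excluded by $\lambda(M)=\lambda(S)$.

The last assertion follows because isospectral manifolds have the same dimension and the same $\lambda,\mu,m$. \qed

\begin{corollary}\label{sphere}
Let $M$ be a closed Riemannian $n$-manifold with $m\geq2$ and $\tau=0$. Then
$$
\mu\leq\frac{2m}{m-1}\,\lambda .
$$
If moreover $\lambda=n$, $m\geq n+1$ and $\mu\geq2(n+1)$, then $M$ is the unit sphere. The condition $\tau=0$ holds whenever $E$ carries no non-zero cubic form invariant under the isometry group, for instance if some isometry acts on $E$ as $-{\rm Id}$.
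\end{corollary}

\begin{proof}
The inequality is $\kappa\leq0$, and the second claim is Theorem \ref{th2} for $S=S^n$. The last one holds because the cubic form $\varphi\mapsto\int\varphi^3$ is invariant under isometries.
\end{proof}

\section{Extremal and almost extremal manifolds}\label{almost}

\subsection{The assumptions in Theorem \ref{th2}}
The following two examples answer (Q1).

\begin{example}
Let $S$ be a CROSS of dimension $k\geq3$. By \cite{CdV}, any finite initial part of the spectrum can be prescribed, with multiplicities, on any closed manifold of dimension $k$. So every such manifold carries a metric with the same $\lambda,\mu,m$ as $S$, and the assumption on $\tau$ cannot be removed. By Theorem \ref{th2}, all these metrics have $\tau>\tau(S)$, except those isometric to $S$.
\end{example}

\begin{example}
Let $S$ be a CROSS and let $F$ be any closed manifold, scaled so that $\lambda(F)\geq\mu(S)$. Then $S\times F$ has the same $\lambda,\mu,m$ and $\tau$ as $S$. So the assumption on the dimension cannot be removed either, and fibres of positive dimension do occur in Theorem \ref{th1}.
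\end{example}

\subsection{Stability}
We now turn to (Q2). Since $\tau$ and $\kappa$ are scale invariant, we may assume that $\lambda=1$.

\begin{theorem}\label{stab}
Let $M_j$ be a sequence of closed Riemannian manifolds, of arbitrary dimensions, with $\lambda(M_j)=1$, $m(M_j)=m$ and $\sup_j\mu(M_j)<\infty$. Assume that
$$
\tau(M_j)-m\,\kappa(M_j)\longrightarrow0 .
$$
Then there are a subsequence and a CROSS $S$ with $\lambda(S)=1$ and $m(S)=m$ such that $\mu(M_j)\to\mu(S)$ and the distributions of the first eigenmaps $\Phi_j:M_j\to\RR^m$ converge weakly to the distribution of a first eigenmap of $S$.
\end{theorem}

\begin{proof}
We add an index $j$ to all objects attached to $M_j$. Since $\tau_j\geq0$, we have $\liminf\kappa_j\geq0$. By \eqref{kappa}, after passing to a subsequence, $\mu_j\to\mu$ with $\mu>2$. The numbers $\tau_j$ are then bounded, so we may assume that the products $\circ_j$ converge to a product $\circ$. Consequently $G_j\to G$ locally uniformly, where $G$ is defined by $\circ$, $\lambda=1$ and $\mu$. By \eqref{defect},
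$$
\|N_j-m\|\longrightarrow0,\qquad D_j\longrightarrow0 .
$$
The distributions $\nu_j$ of $\Phi_j$ have second moment $m$. Hence a subsequence converges weakly to a probability measure $\nu$, which is supported in the sphere $|x|^2=m$ because $\|N_j-m\|\to0$.

The quadratic form of $\Delta-\mu_j$ is non-negative on the orthogonal complement of the constants and of the first eigenspace, and this complement contains the functions $\psi_{j,ab}$. By the Cauchy--Schwarz inequality, for any smooth function $u$ on $M_j$,
$$
\Big|\int u\,(\Delta-\mu_j)\psi_{j,ab}\Big|\leq D_j^{1/2}\,\|\nabla u\| .
$$
We take $u=f(\Phi_j)$ with $f\in C_c^\infty(\RR^m)$. Then
$$
\|\nabla u\|^2\leq\sup|\nabla f|^2\int\tr\Gamma_j=m\sup|\nabla f|^2,
$$
and so \eqref{Gamma} yields
\begin{equation}\label{limit}
\int_{M_j}\Gamma_{j,ab}\,f(\Phi_j)\longrightarrow\int G_{ab}\,f\,d\nu,\qquad\forall f\in C^\infty_c(\RR^m).
\end{equation}
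On $M_j$ we have
\begin{align*}
\int\varphi_{j,a}\,f(\Phi_j)&=\sum_b\int\Gamma_{j,ab}\,(\partial_bf)(\Phi_j),\\
\Var_{\nu_j}(f)&\leq\sum_{a,b}\int\Gamma_{j,ab}\,(\partial_af\,\partial_bf)(\Phi_j).
\end{align*}
By \eqref{limit} these relations pass to the limit, and they give \eqref{A} and \eqref{B} with $\lambda=1$ for compactly supported $f$. Since $\nu$ has compact support, \eqref{A} and \eqref{B} hold for all smooth $f$. The theorem now follows from Proposition \ref{key}.
\end{proof}

\begin{remark}
For each $m$ there are only finitely many CROSSes with $\lambda=1$ and first multiplicity $m$. So Theorem \ref{stab} contains a gap statement. Let $K\subset(1,\infty)$ be a compact set which avoids their ratios $\mu/\lambda$. Then there is $\varepsilon=\varepsilon(m,K)>0$ such that $\tau\geq m\kappa+\varepsilon$ on every closed manifold with first multiplicity $m$ and $\mu/\lambda\in K$.
\end{remark}

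\begin{thebibliography}{99}

\bibitem{BOZ} D. Bakry, S. Orevkov, M. Zani, Orthogonal polynomials and diffusion operators, \emph{Ann. Fac. Sci. Toulouse Math.} {\bf 30} (2021), 985--1073.

\bibitem{BGM} M. Berger, P. Gauduchon, E. Mazet, \emph{Le spectre d'une vari\'et\'e riemannienne}, Lecture Notes in Math. 194, Springer, 1971.

\bibitem{Bes} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BLP} R. G. Bettiol, E. A. Lauret, P. Piccione, The first eigenvalue of a homogeneous CROSS, \emph{J. Geom. Anal.} {\bf 32} (2022); arXiv:2001.08471.

\bibitem{BH} J. Bonifacio, K. Hinterbichler, Bootstrap bounds on closed Einstein manifolds, \emph{J. High Energy Phys.} (2020), no. 10, 069.

\bibitem{CGS} P. J. Cameron, J. M. Goethals, J. J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, \emph{Indag. Math.} {\bf 40} (1978), 196--206.

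\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 20} (1987), 599--615.

\bibitem{Fer} D. Ferus, Symmetric submanifolds of Euclidean space, \emph{Math. Ann.} {\bf 247} (1980), 81--93.

\bibitem{GS} J. Greilhuber, R. Speciel, Inferring geometric structure from eigenfunction triple products, preprint (2026), arXiv:2611.03619.

\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{KMP} P. Kravchuk, D. Maz\'a\v{c}, S. Pal, Automorphic spectra and the conformal bootstrap, \emph{Commun. Amer. Math. Soc.} {\bf 4} (2024), 1--63.

\bibitem{Lit} J. A. Little, Manifolds with planar geodesics, \emph{J. Differential Geom.} {\bf 11} (1976), 265--285.

\bibitem{Ob} M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, \emph{J. Math. Soc. Japan} {\bf 14} (1962), 333--340.

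\bibitem{Ros} A. Ros, Eigenvalue inequalities for minimal submanifolds and $P$-manifolds, \emph{Math. Z.} {\bf 187} (1984), 393--404.

\bibitem{Sak} K. Sakamoto, Planar geodesic immersions, \emph{T\^ohoku Math. J.} {\bf 29} (1977), 25--56.

\bibitem{T1} S. Tanno, Eigenvalues of the Laplacian of Riemannian manifolds, \emph{T\^ohoku Math. J.} {\bf 25} (1973), 391--403.

\bibitem{T2} S. Tanno, A characterization of the canonical spheres by the spectrum, \emph{Math. Z.} {\bf 175} (1980), 267--274.

\bibitem{Wat} B. Watson, Manifold maps commuting with the Laplacian, \emph{J. Differential Geom.} {\bf 8} (1973), 85--94.

\bibitem{Zel} S. Zelditch, Survey of the inverse spectral problem, arXiv:math/0402356.

\end{thebibliography}

\end{document}
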